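\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\title[Reflection groupoids and cluster algebras: a short proof]
{Rank two reflection groupoids and cluster algebras of type $A$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and Heckenberger proved that the finite reflection groupoids of rank two
with $2n$ objects are parametrized by the spectrum of the cluster algebra of
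type $A_{n-3}$. We deduce their theorem, over any commutative ring, from two
short observations on the first column of a product of $2\times2$-matrices.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids arose in the study of Nichols algebras \cite{H06}, \cite{HY08},
where they take over the tasks of the Weyl group. In \cite{CH11}, Cuntz and
Heckenberger allowed the Cartan entries to lie in an arbitrary ring and called
the resulting structures reflection groupoids. In rank two, finiteness amounts
to the equation
\begin{equation}\label{eq:cycle}
 \eta(c_n)\cdots\eta(c_2)\eta(c_1)=-\id,\qquad\text{where}\quad
 \eta(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.
\end{equation}
Their main result \cite[Thms.~1.2, 4.3]{CH11} is the following.

\begin{theor}[Theorem~\ref{thm:main}, Corollary~\ref{cor:main}]
Let $n\ge3$. The finite reflection groupoids of rank two on a given cycle of
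$2n$ objects form an affine scheme, defined by Equation~\eqref{eq:cycle}. It is
isomorphic to the spectrum of the cluster algebra of type $A_{n-3}$ in which
the edges of the $n$-gon have the value $1$.
\end{theor}

The proof in \cite{CH11} first finds generators for both algebras. It then
verifies an identity for matrices with three parameters by induction on $n$,
cancelling a Pl\"ucker coordinate at each step. Further inductions and
computations give the Pl\"ucker relations. For this last part,
\cite[Rem.~4.7]{CH11} sketches an alternative using minors of a matrix whose
columns are defined by cases modulo $4$.

A second route leads through Coxeter's frieze patterns \cite{Cox71}. One
extends a frieze by signs, recovers a sequence of plane vectors from two of its
rows, shows that their determinants give back all entries, and studies the
difference equation which they satisfy. Versions of these steps can be found in
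\cite[Sect.~3]{MGOST14} over the reals, in \cite{SSZ} over arbitrary rings, and
in \cite[Sect.~2]{KK26}. A related isomorphism for complex braid varieties is
given in \cite{Scr}. Closest to this note are \cite[Rem.~4.7]{CH11} and
\cite[Sects.~2, 3]{CHJ20}. The latter treats tame friezes with coefficients
over the complex numbers: it propagates the rows of an extended frieze by
matrices, and obtains the Pl\"ucker relations by expanding a triple product.

We work only with the vectors $\eta(c_{j-1})\cdots\eta(c_i)e_1$. In the cluster
algebra such a vector consists of two Pl\"ucker coordinates
(Lemma~\ref{le:column}), and in general its second entry is a determinant
(Lemma~\ref{le:det}). Both facts are classical in substance. The recurrence and
the glide symmetry behind them, as well as the use of determinants, go back to
\cite{Cox71}, and the Pl\"ucker relations for these entries are Euler's
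identity for continuants, see \cite{Ust06}. Our contribution is an arrangement
in which nothing else is needed. There is no induction on $n$, no division and
no lemma on generators. We also need not extend the Pl\"ucker coordinates by
signs or realize them as minors over the cluster algebra: the sign in
\eqref{eq:cycle} comes from $\eta(x)e_2=-e_1$, and the first lemma already
contains the formula for the inverse isomorphism.

Section~\ref{sec:groupoids} translates the axioms of a finite reflection
groupoid into Equation~\eqref{eq:cycle}. Section~\ref{sec:plucker}, which can
be read on its own, contains the proof of the isomorphism.

\section{Reflection groupoids on a cycle}\label{sec:groupoids}

Throughout, $K$ is a commutative ring with $1$ and $n\ge3$. We write $e_1,e_2$
for the standard basis of column vectors and
$\tau=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Fix a cycle with vertices $a_r$, $r\in\ZZ/2n\ZZ$, called the \emph{objects}.
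The edge from $a_r$ to $a_{r+1}$ has the label $1$ for odd $r$ and the label
$2$ for even $r$. Let $\rho_i(a)$ be the neighbour of $a$ along the edge with
label $i$. This labelled cycle is the \emph{object change diagram}.

\begin{defin}[{\cite[Defs.~2.1, 2.3]{CH11}}]
A \emph{$K$-Cartan scheme} on this cycle assigns to each object $a$ a matrix
$(c^a_{ij})\in K^{2\times2}$ such that $c^a_{ii}=2$ and
$c^a_{ij}=c^{\rho_i(a)}_{ij}$ for $i,j\in\{1,2\}$. The reflection
\[ \sigma^a_i:\ e_j\mapsto e_j-c^a_{ij}e_i \]
is regarded as a morphism from $a$ to $\rho_i(a)$. The groupoid with these
distinguished generators is a \emph{finite reflection groupoid} if the
reflections along any path of $n$ distinct edges compose to $-\tau^n$.
\end{defin}

A $K$-Cartan scheme thus amounts to one freely chosen scalar for each edge,
namely $c_r=-c^{a_r}_{ij}$, where $i$ is the label of the edge from $a_r$ to
$a_{r+1}$ and $j\ne i$. The next statement is essentially contained in
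\cite[Sects.~2, 4]{CH11}; we include its proof for completeness.

\begin{propo}\label{pr:groupoid}
The scalars $c_1,\ldots,c_{2n}$ define a finite reflection groupoid if and only
if $c_{r+n}=c_r$ for all $r$ and Equation~\eqref{eq:cycle} holds.
\end{propo}

\begin{proof}
The reflection on the $r$-th edge is $s_r=\tau^{r+1}\eta(c_r)\tau^r$. Hence
\[ s_{r+n-1}\cdots s_r=\tau^{r+n}N_r\tau^r,\qquad\text{where}\quad
   N_r=\eta(c_{r+n-1})\cdots\eta(c_r). \]
Reversing a path inverts the product, and $-\tau^n$ is its own inverse. So the
finiteness condition says that $N_r=-\id$ for all $r$. Since
$N_{r+1}\eta(c_r)=\eta(c_{r+n})N_r$, this is equivalent to $N_1=-\id$ together
with $c_{r+n}=c_r$ for all $r$.
\end{proof}

\section{Finite reflection groupoids and Pl\"ucker coordinates}
\label{sec:plucker}

Let $\cO(\Gr(2,n))$ be the commutative $K$-algebra with generators $P_{i,j}$,
$1\le i<j\le n$, and the Pl\"ucker relations
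\begin{equation}\label{eq:plucker}
 P_{i,k}P_{j,l}=P_{i,j}P_{k,l}+P_{i,l}P_{j,k}
\end{equation}
for $1\le i<j<k<l\le n$. Put $P_{j,i}=P_{i,j}$ and $P_{i,i}=0$, and read the
indices modulo $n$. Equation~\eqref{eq:plucker} is invariant under cyclic
permutations of $(i,j,k,l)$ and is trivial for $i=j$. Therefore it holds for
all integers $i\le j\le k\le l\le i+n$. Let
\[ \cG(2,n)=\cO(\Gr(2,n))/(P_{i,i+1}-1\mid 1\le i\le n). \]
As in \cite[Sect.~4]{CH11}, this is what we mean by the cluster algebra of type
$A_{n-3}$ with all edges equal to $1$. For the description by triangulations
and flips, which we will not use, see \cite[Lecture~3]{FR07}.

From now on $c_1,\ldots,c_n$ are indeterminates, again with indices modulo $n$,
and $R=K[c_1,\ldots,c_n]$. For integers $i\le j$ let
\[ T_{i,j}=\eta(c_{j-1})\cdots\eta(c_{i+1})\eta(c_i)\in\SL_2(R), \]
so that $T_{i,i}=\id$. Let $J\subseteq R$ be the ideal generated by the four
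entries of $T_{1,n+1}+\id$.

\begin{theor}[{\cite[Thm.~4.3]{CH11}}]\label{thm:main}
The $K$-algebra map $\varphi:R\to\cG(2,n)$ given by $c_i\mapsto P_{i,i+2}$
induces an isomorphism $\bar\varphi:R/J\to\cG(2,n)$. For $1\le i<j\le n$,
\[ \bar\varphi^{-1}(P_{i,j})
   =\bigl(\eta(c_{j-2})\cdots\eta(c_{i+1})\eta(c_i)\bigr)_{11}. \]
\end{theor}

We need one lemma for each direction. The map $\varphi$ is applied to matrices
entry by entry.

\begin{lemma}\label{le:column}
If $i\le j<i+n$, then
$\varphi(T_{i,j})e_1=\begin{pmatrix}P_{i,j+1}\\P_{i,j}\end{pmatrix}$.
\end{lemma}

\begin{proof}
For $j=i$ both sides are $e_1$. For $i\le j\le i+n-2$,
Equation~\eqref{eq:plucker} with the indices $i,j,j+1,j+2$ reads
\[ P_{i,j+2}=P_{j,j+2}P_{i,j+1}-P_{i,j}. \]
Thus, in passing from $j$ to $j+1$, both sides are multiplied by
$\eta(P_{j,j+2})$.
\end{proof}

\begin{lemma}\label{le:det}
Let $Q_{i,j}\in R/J$ be the class of $(T_{i,j})_{21}$. The elements $Q_{i,j}$
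with $1\le i<j\le n$ satisfy the Pl\"ucker relations, and $Q_{j,i+n}=Q_{i,j}$.
\end{lemma}

\begin{proof}
We compute over $R/J$. Let $\beta_i=T_{1,i}^{-1}e_1$ for $i\ge1$. For $i\le j$,
the matrix $T_{1,j}=T_{i,j}T_{1,i}$ has determinant $1$ and maps
$\beta_j,\beta_i$ to $e_1,T_{i,j}e_1$. Hence
\[ Q_{i,j}=\det(e_1,T_{i,j}e_1)=\det(\beta_j,\beta_i), \]
and determinants of plane vectors satisfy the Pl\"ucker relations. Further,
$T_{1,i+n}=T_{1,i}T_{1,n+1}=-T_{1,i}$ gives $\beta_{i+n}=-\beta_i$, so
$Q_{j,i+n}=\det(-\beta_i,\beta_j)=Q_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:column}, both $\varphi(T_{1,n})$ and $\varphi(T_{2,n+1})$ map
$e_1$ to $e_2$. Every $\eta(x)$ maps $e_2$ to $-e_1$. Therefore the matrix
\[ \varphi(T_{1,n+1})=\eta(P_{n,n+2})\,\varphi(T_{1,n})
                     =\varphi(T_{2,n+1})\,\eta(P_{1,3}) \]
maps $e_1$ to $-e_1$ by the first factorization, and $e_2$ to $-e_2$ by the
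second. So $\varphi(J)=0$, and $\bar\varphi$ exists.

By Lemma~\ref{le:det} there is a $K$-algebra map $\psi:\cO(\Gr(2,n))\to R/J$
with $\psi(P_{i,j})=Q_{i,j}$ for $1\le i<j\le n$. This formula remains true for
$1\le i\le n<j<i+n$, because then $P_{i,j}=P_{j-n,i}$ and $Q_{i,j}=Q_{j-n,i}$.
Thus for all $1\le i\le n$,
\[ \psi(P_{i,i+1})=\eta(c_i)_{21}=1,\qquad
   \psi(P_{i,i+2})=\bigl(\eta(c_{i+1})\eta(c_i)\bigr)_{21}=c_i. \]
By the first equation $\psi$ induces a map $\bar\psi:\cG(2,n)\to R/J$, and by
the second $\bar\psi\bar\varphi=\id$. Lemma~\ref{le:column} gives
$\bar\varphi(Q_{i,j})=P_{i,j}$ for $1\le i<j\le n$, that is,
$\bar\varphi\bar\psi=\id$. Finally, $(T_{i,j})_{21}=(T_{i,j-1})_{11}$ since the
second row of $\eta(c_{j-1})$ is $(1,0)$. This is the stated formula for the
inverse.
\end{proof}

Proposition~\ref{pr:groupoid}, applied to a commutative $K$-algebra $L$,
identifies the finite reflection groupoids over $L$ with the $K$-algebra maps
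$R/J\to L$. Hence we obtain:

\begin{corol}[{\cite[Thm.~1.2]{CH11}}]\label{cor:main}
For every commutative $K$-algebra $L$, the finite reflection groupoids over $L$
on a given cycle of $2n$ objects correspond bijectively, and naturally in $L$,
to the $L$-points of $\operatorname{Spec}\cG(2,n)$.
\end{corol}

\begin{remar}
The vectors in the proof of Lemma~\ref{le:det} have a meaning in the groupoid.
The morphism $s_1\cdots s_{i-1}=\tau T_{1,i}^{-1}\tau^i$ from $a_i$ to $a_1$
maps the simple root $\tau^ie_1$ to $\tau\beta_i$. So
$\tau\beta_1,\ldots,\tau\beta_n$ are real roots at $a_1$ in the sense of
\cite[Sect.~2]{CH11}, and for $1\le i<j\le n$ the value of $P_{i,j}$ on the
groupoid is $\det(\tau\beta_i,\tau\beta_j)$.
\end{remar}

\end{document}
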